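\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Trimmed Windows: A Characterization of When Extra Speed\\ Makes Online Scheduling Competitive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online minimization of total weighted flow-time when the processing rates of the jobs must lie in a convex region. Several conditions on the region are known to give a constant competitive ratio with constant extra speed. We give a condition that is both necessary and sufficient, for every class of systems built from unrelated machines with arbitrary internal constraints.

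The condition concerns offline schedules only. An $O(1)$-speed $O(1)$-competitive algorithm exists if and only if a constant speedup can halve the flow-times of all jobs in any given schedule. A scalable algorithm exists if and only if, for every $\eps>0$, speed $1+\eps$ can shorten all flow-times by some fixed fraction. Moreover, whenever any randomized clairvoyant algorithm is $O(1)$-speed $O(1)$-competitive, so is one fixed deterministic non-clairvoyant algorithm.

If the fraction is linear in $\eps$, we obtain a non-clairvoyant $(1+\eps)$-speed $O(1/\eps^2)$-competitive algorithm. This contains the guarantee of {\sc SelfishMigrate} and its recent extension to support-submodular polytopes. We also obtain a scalable algorithm, using constant-factor size estimates, for heterogeneous cores that share clocks and a hard power cap.
\end{abstract}

\section{Introduction}

The cores of a modern processor differ in what they run well, and they do not run independently. They share clocks, memory bandwidth and a power budget. A scheduler for such a system sees jobs arrive over time, and it usually does not know their sizes. The standard measure of its quality is the total weighted flow-time. No online algorithm has a constant competitive ratio for this objective, even on one machine~\cite{BC09,Lin26}, so the algorithm is given faster machines than the optimum~\cite{KP00}.

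Im, Kulkarni, Munagala and Pruhs~\cite{IKMP14} showed with their algorithm {\sc SelfishMigrate} that any speed above $1$ suffices on unrelated machines, even without knowledge of job sizes. They asked whether a single technique accounts for all variants of multiple machine scheduling. The polytope scheduling problem~\cite{IKM18} puts this question in its general form by allowing arbitrary packing constraints on the rates of the jobs. Constant speed does not suffice for all polytopes~\cite{IKM18,JLZb}. It does suffice under monotonicity of Proportional Fairness~\cite{IKM18}, substitutes~\cite{CIP25}, support submodularity~\cite{JLZa,JLZb}, or sparsity~\cite{JLZa,JLZb}. The boundary has remained open (see~\cite{JLZa}), and so has the role of clairvoyance (see~\cite{JLZb}):
\begin{quote}
Which scheduling environments admit a constant competitive ratio with constant speed, or with speed $1+\eps$? Does the answer depend on knowing the job sizes?
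\end{quote}
We answer the first question for every environment that allows several machines and gives jobs a choice among them. In these environments extra speed makes online scheduling competitive exactly when it lets an \emph{offline} scheduler finish every job proportionally sooner. For constant speed, the answer to the second question is no.

\subsection{Our Results}

An algorithm is $s$-speed $c$-competitive if its cost at speed $s$ is at most $c$ times the optimal cost at speed $1$. It is \emph{scalable} if it is $(1+\eps)$-speed $O_\eps(1)$-competitive for every $\eps>0$, where the algorithm may depend on $\eps$. A \emph{rate region} is the set of feasible vectors of job rates, and a \emph{class} $\C$ is any set of rate regions. Constants may depend on the class but not on the instance.

For $0<\eta<1$, let $K(\eta)$ be the least speed with the following property throughout $\C$: work that fits into given time windows at speed $1$ still fits after an $\eta$ fraction is trimmed from every window. Informally, this is the speed needed to multiply all flow-times by $1-\eta$. Section~\ref{sec:general} has the formal definitions. Put
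\[ \kappa=\lim_{\eta\downarrow0}K(\eta)\in[1,\infty]. \]

\paragraph{Unrelated Machines of Arbitrary Types.}
Let $\F$ be any family of regions. We view each region as a machine type and call its coordinates \emph{ports}. For example, a type may be the set of feasible core speeds of a chip. A system consists of machines $P_1,\dots,P_m\in\F$, and job $j$ has a rate $\ell_{ij}\ge0$ on each port $i$, not all zero. The rate region of the system is
\[ \Big\{\big(\textstyle\sum_i\ell_{ij}x_{ij}\big)_j \;:\; x\ge0,\ \big(\sum_jx_{ij}\big)_i\in P_1\times\dots\times P_m\Big\}. \]
Let $\U(\F)$ be the class of these regions, and call a class $\C$ \emph{closed} if $\U(\C)=\C$. Every class $\U(\F)$ is closed. Our main result is the following.

\begin{theorem}\label{thm:main} [Sections~\ref{sec:general} and~\ref{sec:lower}.]
Let $\C$ be a closed class. The following are equivalent.
\begin{enumerate}
\item[(a)] Some randomized clairvoyant algorithm is $O(1)$-speed $O(1)$-competitive on $\C$.
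\item[(b)] $K(1/2)<\infty$, that is, a constant speedup can halve all flow-times of any schedule.
\item[(c)] The deterministic non-clairvoyant algorithm {\sc Doubling} is $O(1)$-speed $1$-competitive on $\C$.
\end{enumerate}
Furthermore, $\C$ has a scalable randomized clairvoyant algorithm if and only if $\kappa=1$. In that case it has a deterministic one that needs job sizes only up to any fixed factor.
\end{theorem}

{\sc Doubling} has no parameters and is the same for all classes. It assumes that sizes are at least $1$, and any known positive lower bound serves equally well. The next theorem is quantitative. Let $s^*$ be the infimum of the speeds $s\ge1$ at which some randomized clairvoyant algorithm is $O(1)$-competitive on $\C$.

\begin{theorem}\label{thm:threshold} [Sections~\ref{sec:general} and~\ref{sec:lower}.]
For every closed class,
\[ 1+\frac{(\kappa-1)^2}{96\,\kappa^{3/2}}\;\le\; s^*\;\le\;\kappa, \]
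and $s^*=\infty$ if $\kappa=\infty$. The upper bound holds for every class. It is achieved by a deterministic algorithm that knows sizes up to any fixed factor.
\end{theorem}

\paragraph{Scalability without Clairvoyance.}
When $K$ has finite slope at $0$, scalability needs no information about sizes.

\begin{theorem}\label{thm:linear} [Section~\ref{sec:reprice}.]
Let $\C$ be any class with $K(\eta)\le1+c\eta+o(\eta)$ as $\eta\to0$. For every $\eps\in(0,1]$, there is a deterministic non-clairvoyant $(1+3\eps)$-speed $(8c/\eps^2)$-competitive algorithm on $\C$.
\end{theorem}

\paragraph{Applications.}
A region $P$ is \emph{support submodular}~\cite{JLZa} if the set function $S\mapsto\max_{z\in P}\sum_{j\in S}y_jz_j$ is submodular for every $y\ge0$. Classical unrelated machines, where a job uses one machine at a time, have this property~\cite{JLZa}.

To model a hard power cap, let a chip consist of \emph{islands} with support-submodular regions $Q_1,\dots,Q_G$ over a common set of jobs. An island may be, for example, a group of unrelated cores with one clock, and it may be unable to run some jobs. Running island $g$ at clock speed $\sigma_g$ takes power $\sigma_g^\alpha$. The rate region is $\{\sum_g\sigma_gz_g: z_g\in Q_g,\ \sigma\ge0,\ \sum_g\sigma_g^\alpha\le1\}$. It is generally not support submodular, because raising a clock for one job also helps its neighbors.

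\begin{theorem}\label{thm:apps} [Section~\ref{sec:apps}.]
\begin{enumerate}
\item[(a)] Support-submodular regions have $K(\eta)\le1/(1-\eta)$.
\item[(b)] If every type in $\F$ has at most $k$ ports, then $\U(\F)$ has $K(\eta)\le1+k\eta/(1-\eta)$.
\item[(c)] For $\alpha>1$, islands under a power cap have $K(\eta)\le1+O_\alpha(\eta^{(\alpha-1)/(\alpha+1)})$ for $\eta\le1/2$.
\item[(d)] Let $\F$ consist of the regions $\{z\ge0:\sum_g\max_{1\le i\le b}z_{g,i}\le1\}$, which serve one gang of $b$ ports at a time. Then $\U(\F)$ has $\kappa=b$.
\end{enumerate}
\end{theorem}

Part (a) and Theorem~\ref{thm:linear} recover the scalable $O(1/\eps^2)$ flow-time guarantees of~\cite{IKMP14} and~\cite{JLZb}. Part (b) gives a non-clairvoyant $(1+\eps)$-speed $O(k/\eps^2)$-competitive algorithm for any number of $k$-core chips under arbitrary convex constraints. The earlier bound was $O(k^3/\eps^3)$, for one such machine with each job tied to a port~\cite{IKM15}.

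Part (c) addresses the ``dark silicon'' setting that motivated~\cite{IKMP14}, where energy was a cost and not a constraint. For any number and size of islands, it gives a scalable algorithm with size estimates and a constant-speed algorithm without them. For $\alpha=1$ this model contains all packing polytopes, so no constant speed suffices. Part (d) shows that gangs of two already rule out scalability, and that gangs of $b$ need speed $\Omega(\sqrt b)$.

\paragraph{Limitations.}
We do not know whether $\kappa=1$ alone gives a scalable algorithm with no information about sizes. The bounds in Theorem~\ref{thm:threshold} are quadratically apart for large $\kappa$, and the competitive ratio behind its upper bound is a very large constant. We do not claim a polynomial running time for Theorem~\ref{thm:linear}. Finally, our lower bound uses closedness. Some such hypothesis is to be expected: gang regions in which jobs have no choice of port arise in fractional broadcast scheduling, which has a scalable algorithm~\cite{BKN14}.

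\subsection{Technical Contributions: Prices and Trimmed Windows}

Our algorithms give each job a price per unit of work and choose rates that earn as much as possible. An analysis of this kind must show that a slower schedule could have earned nearly the same amount. The obstacle is that prices can rise. The optimum may process a job while it is cheap, whereas the algorithm processes it later, when it is expensive.

\subsubsection{The Trimming Framework}

\paragraph{Algorithms.}
We let prices rise and move the optimal schedule to meet them. Give each job a window that starts at its release and ends no earlier than its optimal completion time. At speed $K(\eta)$, all the work can be moved out of the first $\eta$ fraction of these windows. It therefore suffices that each job \emph{sustains} its price over the rest of one such window. A job can arrange this by looking only at its own age and the service it has received.

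\paragraph{Lower Bound.}
If $\kappa>1$, duality gives prices under which a constant share of the valuable work sits on ports that are cheap now and then stay expensive for a long time. We arrange these prices in a tree of time scales and replay the tree in a random order on many copies of the machine. A job can then be processed at once at a moderate price, or it can wait for a cheap opportunity that may not come. The optimum knows which opportunities will come and the algorithm does not. The algorithm's loss, summed over all scales, has to be made up by speed.

\subsubsection{Comparison with Previous Techniques}

{\sc SelfishMigrate} removes the obstacle by keeping virtual utilities monotone. J\"ager, Lindermayr and Zondervan~\cite{JLZb}, whose work is the closest to ours, develop this into a theory of non-increasing prices. They show that the prices behind their scalable algorithm can be maintained exactly on support-submodular polytopes. That result determines the reach of one method, while Theorem~\ref{thm:main} concerns all algorithms. The lower bounds of~\cite{IKM18,JLZb} construct particular hard polytopes. Ours must start from an arbitrary region in which trimming is costly.

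Our proof of Theorem~\ref{thm:linear} uses the capped allocation of~\cite{JLZb} and its accounting of payments. From~\cite{IKMP14} it takes the idea of treating a job that moves as a new arrival. The repricing rule and the bound on flow-time through $K$ are new. Lemma~\ref{lem:queue} is an offline form of the virtual queues of~\cite{IKMP14}.

\subsection{Other Related Work}

Scalable clairvoyant algorithms for unrelated machines appear in~\cite{CGKM09,AGK12}. For polytopes with $D$ constraints, speed $O(\log D)$ suffices without clairvoyance and speed $\Omega(\sqrt{\log D})$ is necessary with it~\cite{JLZb}. Systems of several monotone clusters are studied in~\cite{IKMM16}. Lemmas on shrinking windows have served as tools for machine minimization~\cite{CMS14} and speed scaling~\cite{BMRS20}.

Choosing the rates of largest total price is the MaxWeight rule~\cite{TE92}. The prices of {\sc Doubling} combine response ratios~\cite{BH71} with the doubling used in multilevel feedback queues. The choice that each job faces in our lower bound is a two-step online search problem in the sense of~\cite{EFKT01}.

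\section{Scheduling in Arbitrary Rate Regions}\label{sec:general}

A rate region is a compact, convex, downward-closed set $P\subseteq\mathbb{R}^n_{\ge0}$ that contains a positive vector. Its support function $h(y)=\max_{z\in P}\langle y,z\rangle$ is monotone, homogeneous and subadditive on $y\ge0$. Let $\rho_j=\max_{z\in P}z_j$.

An instance has one job for each coordinate $j$, with release time $r_j$, weight $w_j>0$ and size $p_j>0$. A schedule of speed $s$ is a measurable function $q(t)\in sP$. Job $j$ completes at the first time $C_j$ with $\int_{r_j}^{C_j}q_j\,dt=p_j$. It is \emph{alive} during $[r_j,C_j)$, and its flow-time is $F_j=C_j-r_j$. An online algorithm knows the weights of the released jobs and the restriction of $P$ to them. A clairvoyant one also knows their sizes.

We write $\alg=\sum_jw_jF_j$ for the cost of the algorithm and $\opt$ for the optimal cost at speed $1$. Stars refer to the optimal schedule. Note that $F_j^*\ge p_j/\rho_j$.

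\paragraph{Trimming.}
For an interval $I=[a,b)$, let $I^\eta=[a+\eta(b-a),b)$. A \emph{demand} for $P$ is a finite family of such intervals, each with a coordinate $j(I)$ and a size $p_I\ge0$, in which intervals with the same coordinate are disjoint. It is feasible at speed $s$ if some $q(t)\in sP$ has $\int_Iq_{j(I)}\,dt\ge p_I$ for all $I$. We define $K(\eta)$ as the infimum of those $s$ for which every demand that is feasible at speed $1$, for any $P\in\C$, is feasible at speed $s$ after each $I$ is replaced by $I^\eta$.

Reversing time shows that trimming the right ends gives the same function. So any speed above $K(\eta)$ can multiply all flow-times of a unit-speed schedule by at most $1-\eta$. In a closed class this property is equivalent to the definition, since intervals with the same coordinate can be made separate jobs on one port.

The function $K$ is non-decreasing, and trimming twice gives $K(1-\gamma\gamma')\le K(1-\gamma)K(1-\gamma')$. Hence
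\begin{equation}\label{eq:compose}
\kappa<\infty\iff K(1/2)<\infty,\qquad\text{and}\qquad K(1-\gamma)\le K(1/2)^{\lceil\log_2(1/\gamma)\rceil}.
\end{equation}

A \emph{price system} is defined like a demand, with a price $y_I\ge0$ in place of each size. Let $\bar u(t)$ be the vector that has $y_I$ in coordinate $j(I)$ for every $I\ni t$, and zeros elsewhere. Define $u(t)$ in the same way from the intervals $I^\eta$.

\begin{lemma}[\textbf{Trimming Lemma}]\label{lem:dual}
$K(\eta)$ is the least $s\in[1,\infty]$ such that $\int h(\bar u)\,dt\le s\int h(u)\,dt$ for every price system on every $P\in\C$.
\end{lemma}
\begin{proof}
Let $s>K(\eta)$ and fix a price system. Choose a piecewise constant $z(t)\in P$ that maximizes $\langle\bar u(t),z\rangle$, and put $p_I=\int_Iz_{j(I)}\,dt$. This demand is feasible at speed $1$, so some $q(t)\in sP$ serves its trimmed version. Then
\[ \int h(\bar u)\,dt=\sum_Iy_Ip_I\le\int\langle u,q\rangle\,dt\le s\int h(u)\,dt. \]

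Now let $s<K(\eta)$. Take a demand that is feasible at speed $1$ and whose trimmed version is infeasible at speed $s$. By averaging, we may restrict to schedules that are constant between consecutive endpoints. So the size vectors that fit the trimmed intervals at speed $s$ form a compact, convex, downward-closed set. Some $y\ge0$ strictly separates $(p_I)$ from this set, and the maximum of $\langle y,\cdot\rangle$ over the set is $s\int h(u)\,dt$. Therefore $\int h(\bar u)\,dt\ge\sum_Iy_Ip_I>s\int h(u)\,dt$.
\end{proof}

\paragraph{Rate Assignment.}
Both algorithms of this section maintain prices $\theta_j(t)\ge0$, which are zero for jobs that are not alive. They choose $q(t)\in sP$ to maximize $\langle\theta(t),q\rangle$, breaking ties by least Euclidean norm. The prices will be fixed affine functions of time between finitely many events, so the schedule is well defined. All jobs finish, because $\sum_jq_j\ge s\min_j\rho_j$ whenever $\theta\ne0$. Job $j$ \emph{pays} $\int\theta_jq_j\,dt$, and the total payment is $\Pi=s\int h(\theta)\,dt$.

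\begin{corollary}\label{cor:sustain}
For each job $j$ in a set $J$, let $d_j\ge C_j^*$, and suppose that $\theta_j(t)\ge y_j\ge0$ for all $t\in[r_j,d_j)^\eta$. Then $\sum_{j\in J}y_jp_j\le K(\eta)\,\Pi/s$.
\end{corollary}
\begin{proof}
Use the price system with intervals $[r_j,d_j)$ and prices $y_j$. The optimal schedule shows that $\sum_{j\in J}y_jp_j\le\int h(\bar u)\,dt$. Since $u\le\theta$, Lemma~\ref{lem:dual} gives the claim.
\end{proof}

\subsection{The {\sc Doubling} Algorithm}

Assume that $p_j\ge1$. Each job passes through stages $e=0,1,2,\dots$. Stage $0$ begins at its release. Stage $e$ ends when the job has received $2^e$ units of work in that stage, or has completed. If its current stage $e$ began at time $t_e$, the price of job $j$ is
\[ \theta_j(t)=w_j\,(t-t_e)/2^e. \]

\subsection{Analysis of {\sc Doubling}}

Put $\gamma_d=\frac1{8(d+1)(d+2)}$ and $s_0=16\sum_{d\ge0}2^{-d}K(1-\gamma_d)$. If $K(1/2)<\infty$, then by~\eqref{eq:compose} the term $K(1-\gamma_d)$ is at most polynomial in $d$, so $s_0<\infty$.

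\begin{lemma}\label{lem:doubling}
On any class, {\sc Doubling} is $2$-competitive at every speed $s\ge s_0$ and $1$-competitive at every speed $s>s_0K(1/2)$.
\end{lemma}
\begin{proof}
In a stage of duration $T$, job $j$ pays at most $w_jT$. Hence $\Pi\le\alg$.

Let $n_j$ be the last stage of job $j$, so that $p_j\ge2^{n_j-1}$. Call its stage $n_j-d$ \emph{$d$-long} if the stage ends no earlier than $C_j^*$ and lasts at least $2\gamma_dF_j$. The stages that end before $C_j^*$ last at most $F_j^*$ in total. The other stages that are not long last at most $2F_j\sum_d\gamma_d=F_j/4$ in total.

Fix $d$, and let $J_d$ be the set of jobs that have a $d$-long stage. For $j\in J_d$, let this stage have duration $T_j$ and end at time $d_j$. The last $\gamma_d$ fraction of $[r_j,d_j)$ has length at most $\gamma_dF_j\le T_j/2$. The price there is thus at least $y_j=w_jT_j/2^{n_j-d+1}$, and $y_jp_j\ge2^{d-2}w_jT_j$. By Corollary~\ref{cor:sustain},
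\[ \sum_{j\in J_d}w_jT_j\le2^{2-d}K(1-\gamma_d)\,\alg/s. \]
For $s\ge s_0$ these bounds sum to at most $\alg/4$. Therefore $\alg\le\opt+\alg/4+\alg/4$, which is the first claim.

For the second, note that scaling all regions does not change $K$. Apply the first claim to the region $(s/s_0)P$. Its optimal cost is at most $\opt/2$, because $s/s_0>K(1/2)$.
\end{proof}

\subsection{The {\sc Probe} Algorithm}

To reach every speed above $\kappa$, a job must pay hardly more than a price it has sustained. Its price must also keep pace with its age. We reconcile these requirements by letting the job offer a high price for only a small amount of work.

Given $s>\kappa$, choose $\eta,\eps\in(0,1/2]$ with $(1+5\eps)K(\eta)\le s$. Put $R=1/\eta$ and $\delta=\eps^2/R$, and define the non-increasing function
\[ g(x)=\begin{cases}R&0\le x<\delta,\\ 1+\eps&\delta\le x<\eps,\\ 1&x\ge\eps.\end{cases} \]
The algorithm is given estimates with $\hat p_j\le p_j\le\Lambda\hat p_j$. Let $a_j=\hat p_j/\rho_j\le F_j^*$. Epoch $0$ of job $j$ consists of the times at which its age $t-r_j$ lies in $[0,a_j)$. Epoch $e\ge1$ consists of those at which its age lies in $[a_jR^{e-1},a_jR^e)$.

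The job has a \emph{base price} $\beta_e$ in epoch $e$, with $\beta_0=w_j/\rho_j$. When it has received $x\hat p_j$ units of work in epoch $e$, its price is $\beta_e\,g(x)$. If it receives $x_e\hat p_j$ units in the whole epoch, then $\beta_{e+1}=\beta_e\,g(x_e)$. Thus $\beta_e\le\beta_{e+1}\le R\beta_e$, and the price is at least $\beta_{e+1}$ throughout epoch $e$.

\subsection{Analysis of {\sc Probe}}

Let $n=n_j$ be the last epoch in which job $j$ is alive, and put $Y_j=\beta_np_j$.

\begin{lemma}\label{lem:probejob}
We have $w_jF_j\le R^{\Lambda/\delta}Y_j$, and job $j$ pays at most $(1+4\eps)Y_j$.
\end{lemma}
\begin{proof}
Since $\sum_ex_e=p_j/\hat p_j\le\Lambda$, at most $\Lambda/\delta$ epochs have $x_e\ge\delta$. Every other epoch multiplies the base price by $R$. So $\beta_n\ge\beta_0R^{n-\Lambda/\delta}$, while $w_jF_j\le w_ja_jR^n=\beta_0\hat p_jR^n$. This proves the first claim.

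Let $G(x)=\int_0^xg$. The payment is $\hat p_j\sum_{e\le n}\beta_eG(x_e)$. For all $x\ge0$,
\[ G(x)\le x+2\eps^2\qquad\text{and}\qquad G(x)\le(1+2\eps)\,x\,g(x)+\eps\,(g(x)-1). \]
The first inequality holds because $G(x)-x\le\delta R+\eps^2$. The second is clear for $x<\delta$. For $\delta\le x<\eps$ it follows from $G(x)-xg(x)\le\delta R=\eps(g(x)-1)$. For $x\ge\eps$ it follows from the first.

The second inequality bounds the term of each epoch $e<n$ by $(1+2\eps)x_e\beta_n+\eps(\beta_{e+1}-\beta_e)$. The first bounds the term of epoch $n$ by $\beta_n(x_n+\eps)$. So the payment is at most $(1+2\eps)\beta_np_j+2\eps\beta_n\hat p_j\le(1+4\eps)Y_j$.
\end{proof}

\begin{lemma}\label{lem:probe}
On any class, {\sc Probe} at speed $s$ has $\alg\le(4\Lambda/\eps)\,R^{1+\Lambda/\delta}\,\opt$.
\end{lemma}
\begin{proof}
Call $j$ \emph{late} if $n_j\ge1$ and $a_jR^{n_j-1}\ge F_j^*$. Any other job has $a_jR^{n_j}\le RF_j^*$, and hence $Y_j\le\Lambda w_ja_jR^{n_j}\le\Lambda Rw_jF_j^*$.

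For a late job, take $d_j=r_j+a_jR^{n_j-1}$. The interval $[r_j,d_j)^\eta$ lies in epoch $n_j-1$, where the price is at least $\beta_{n_j}$. By Corollary~\ref{cor:sustain} and Lemma~\ref{lem:probejob},
\[ \sum_{j\text{ late}}Y_j\le\frac{K(\eta)}{s}\,\Pi\le\frac{1+4\eps}{1+5\eps}\sum_jY_j. \]
Therefore $\sum_jY_j\le\frac{1+5\eps}{\eps}\Lambda R\,\opt$. The first claim of Lemma~\ref{lem:probejob} completes the proof.
\end{proof}

This proves the upper bound in Theorem~\ref{thm:threshold}.

\section{Scalability without Clairvoyance}\label{sec:reprice}

In this section we prove Theorem~\ref{thm:linear}. Let $s=1+3\eps$, and let $A$ be the set of alive jobs. For the current prices $\theta$ and a set $S\subseteq A$, write $H(S)=h(\theta\cdot\one_S)$ and $w(S)=\sum_{j\in S}w_j$.

\subsection{The {\sc Reprice} Algorithm}

\paragraph{Arrival Policy.}
Jobs that arrive together are handled one at a time. An arriving job $j$ joins $A$ with a price for which $H(A)-H(A\setminus\{j\})=w_j$. Such a price exists by continuity.

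\paragraph{Repricing Policy.}
After each arrival or completion, repeat the following step while some $S\subseteq A$ has $H(A)-H(A\setminus S)>2w(S)$. Take an inclusion-minimal such set $S$, and multiply its prices by $1-w_{\min}/H(A)$. Here $w_{\min}$ is the least weight in $A$, so the factor lies in $(1/2,1)$.

\paragraph{Rate Assignment.}
Choose $z\in P$, supported on $A$, to maximize $\sum_{j\in A}\min\{\theta_jz_j,\,2w_j/\eps\}$. Use the rates $q=sz$ until the next arrival or completion. This is the capped allocation of~\cite{JLZb}.

\subsection{Analysis of {\sc Reprice}}

We regard the arrival of $j$ as a step with $S=\{j\}$.

\begin{lemma}\label{lem:step}
Immediately after a step with set $S$, every $T\subseteq S$ satisfies
\[ H((A\setminus S)\cup T)-H(A\setminus S)\ge w(T). \]
The number of steps is finite.
\end{lemma}
\begin{proof}
The inequality is clear for an arrival and for $T=\emptyset$. Otherwise, before the step the left side equals
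\[ \big[H(A)-H(A\setminus S)\big]-\big[H(A)-H(A\setminus(S\setminus T))\big]>2w(S)-2w(S\setminus T)=2w(T), \]
by the minimality of $S$. By homogeneity and monotonicity of $h$, the step lowers $H((A\setminus S)\cup T)$ by at most $w_{\min}\le w(T)$. It does not change $H(A\setminus S)$.

Taking $T=\{j\}$ and using subadditivity shows that $\theta_j\ge w_j/\rho_j$ at all times. During one run of the repricing loop $H(A)$ does not increase, so every step multiplies some price by a factor bounded away from $1$. Hence the loop ends.
\end{proof}

Let $\Phi=\int H(A)\,dt$, where $A$ and the prices are taken at time $t$. The proof of the next lemma follows~\cite{JLZb}.

\begin{lemma}\label{lem:phi}
All jobs finish, and $\Phi\le8\,\opt/\eps^2$.
\end{lemma}
\begin{proof}
Fix a time. Let $Z$ be the maximum attained by $z$, and let $S=\{j:\theta_jz_j\ge2w_j/\eps\}$. Then $2w(S)\le\eps Z$. Let $z'\in P$ attain $H(A\setminus S)$. For small $\tau>0$, the vector $(1-\tau)z+\tau z'$ has objective at least $(1-\tau)Z+\tau H(A\setminus S)$, since the jobs outside $S$ stay below their caps. By the optimality of $z$ and the stopping condition of the loop,
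\[ Z\ge H(A\setminus S)\ge H(A)-2w(S)\ge H(A)-\eps Z. \]
In particular some job has positive rate whenever $A\ne\emptyset$, so all jobs finish.

Charge job $j$ at rate $\min\{\theta_jq_j,\,2sw_j/\eps\}$. By the above, the total charge is at least $s\Phi/(1+\eps)\ge(1+\eps)\Phi$. Before time $C_j^*$, job $j$ is charged at most $2sw_jF_j^*/\eps$. If it is still alive at time $C_j^*$, its later charge is at most $\theta_j(C_j^*)\,p_j\le\int_{r_j}^{C_j^*}\theta_jq_j^*\,dt$, because its price never rises. These integrals sum to at most $\Phi$. Thus $\eps\Phi\le2s\,\opt/\eps$, and $s\le4$.
\end{proof}

Without submodularity, $H(A)$ may fall far below $w(A)$ at a given time. The slope of $K$ controls this on average.

\begin{lemma}\label{lem:slope}
$\alg\le c\,\Phi$.
\end{lemma}
\begin{proof}
Stretch the time axis by giving every step a pause of length $\sigma>0$. Each job in the set $S$ of a step begins a new \emph{stint} at the end of that pause. The stint lasts until the job completes or the pause of its next step begins. The price of a job is constant during a stint, and its stints have total length at least $F_j$. During the pause of a step, exactly the jobs of $A\setminus S$ are in a stint. We discard empty stints.

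Extend every stint $J$ to the left by $\eta'|J|$, where $\eta'=\eta/(1-\eta)$. For small $\eta$, each extension lies inside the pause that precedes it. The extended stints with their prices then form a price system, and its trimmed intervals are the stints.

Consider the moment $x\in(0,\sigma)$ time units before the end of a pause with set $S$. Here $u$ consists of the prices of $A\setminus S$. The vector $\bar u$ also contains the new prices of those $j\in S$ whose new stint $J$ has $\eta'|J|\ge x$. By Lemma~\ref{lem:step}, $h(\bar u)-h(u)$ is at least the weight of these jobs. Integrating over all pauses and using Lemma~\ref{lem:dual}, we get
\[ \eta'\,\alg\le\int\big(h(\bar u)-h(u)\big)\,dt\le(K(\eta)-1)\int h(u)\,dt=(K(\eta)-1)\,(\Phi+O(\sigma)). \]
Divide by $\eta'$, let $\eta\to0$, and then let $\sigma\to0$.
\end{proof}

Lemmas~\ref{lem:phi} and~\ref{lem:slope} prove Theorem~\ref{thm:linear}.

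\section{A Lower Bound for Every Closed Class}\label{sec:lower}

Let $\C$ be closed, and suppose that a randomized clairvoyant algorithm is $s$-speed $C$-competitive on $\C$ against an oblivious adversary. Fix any $\kappa_0$ with $1<\kappa_0<\kappa$. We will show that
\begin{equation}\label{eq:goal}
s\ge1+\frac{(\kappa_0-1)^2}{96\,\kappa_0^{3/2}}.
\end{equation}
The construction has an integer parameter $D\ge1$, which tends to infinity at the end.

\subsection{A Tree of Prices}

Consider the tree whose nodes of depth $l\le L$ are the strings in $[B]^l$. Siblings are ordered by their last entries, and each leaf $\lambda$ carries a vector $\hat u(\lambda)\ge0$. For a non-root node $\nu$ whose last entry is at most $B-D$, let $m(\nu)$ be the coordinatewise minimum of $\hat u$ over all leaves in the subtrees of its later siblings. For all other nodes let $m(\nu)=0$. Let $\psi(\lambda)$ be the coordinatewise maximum of $\hat u(\lambda)$ and of $m(\nu)$ over all prefixes $\nu$ of $\lambda$, including $\lambda$ itself.

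\begin{lemma}\label{lem:tree}
There are $P\in\C$, integers $B>D$ and $L\ge1$, and vectors $\hat u(\lambda)$ such that
\[ \sum_\lambda h(\psi(\lambda))>\kappa_0\sum_\lambda h(\hat u(\lambda)). \]
\end{lemma}
\begin{proof}
Choose $\kappa_1\in(\kappa_0,\kappa)$, and then $B$ with $(1-\frac{D+1}B)\kappa_1\ge\kappa_0$. Put $\eta=1/(B^3+1)$. Since $K(\eta)>\kappa_1$, Lemma~\ref{lem:dual} gives a price system on some $P\in\C$ with $\int h(\bar u)\,dt>\kappa_1\int h(u)\,dt$.

For each interval $I$, let $d_I$ be the integer power of $B$ in $[B\eta|I|,B^2\eta|I|)$. Choose integer powers $\Delta\ge B\max_Id_I$ and $\sigma\le\min_Id_I$ of $B$. Cut the line into cells of length $\Delta$, with a uniformly random shift. Subdivide the cells repeatedly into $B$ equal parts, down to length $\sigma$. Each cell of length $\Delta$ is then the root of a tree. Let $\hat u(\lambda)$ be the coordinatewise minimum of $u$ over the leaf cell $\lambda$, and write $\psi(t)$ for the value of $\psi$ at the leaf containing $t$.

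Let $t\in I$ be at distance more than $\sigma$ from the endpoints of $I^\eta$. We claim that $\psi_{j(I)}(t)\ge y_I$ with probability at least $1-\frac{D+1}B$. If $t\in I^\eta$, its leaf lies in $I^\eta$ and the claim is clear. Otherwise let $\nu$ be the cell of length $d_I$ that contains $t$. With the stated probability, $t$ is not in the last $1/B$ fraction of $\nu$, and $\nu$ is not among the last $D$ children of its parent. In this event $\nu$ ends no earlier than $t+\eta|I|$, which is at or beyond the left end of $I^\eta$. The parent of $\nu$ ends by time $t+B^3\eta|I|$, which is before the right end of $I$ by the choice of $\eta$. So all later siblings of $\nu$ lie in $I^\eta$, and $m_{j(I)}(\nu)\ge y_I$. This proves the claim.

Let $z(t)\in P$ maximize $\langle\bar u(t),z\rangle$. For small enough $\sigma$, the claim gives
\[ \E\int h(\psi)\,dt\ge\E\int\langle\psi,z\rangle\,dt\ge\Big(1-\frac{D+1}B\Big)\int h(\bar u)\,dt-O(\sigma)>\kappa_0\int h(u)\,dt. \]
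For every shift we have $\int h(u)\,dt\ge\sigma\sum_\lambda h(\hat u(\lambda))$, where the sum runs over the leaves of all trees. So for some shift, one of the trees satisfies the lemma.
\end{proof}

Fix this tree, and set
\[ M=\frac{\kappa_0+1}2,\qquad N=\lceil\sqrt{\kappa_0}\,\rceil\ge2,\qquad \mu=1+\frac{M-1}N\le M. \]
Let $v(\lambda)$ be the coordinatewise maximum of $\hat u(\lambda)$ and $\psi(\lambda)/M$. Let $z(\lambda)\in P$ maximize $\langle v(\lambda),z\rangle$. Put $V=\sum_\lambda h(v(\lambda))>0$ and $f(\nu)=m(\nu)/M$.

Call a pair $(\lambda,i)$ of a leaf and a port \emph{rising} if $v_i(\lambda)>\hat u_i(\lambda)$. In that case $v_i(\lambda)=f_i(\nu)>0$ for some prefix $\nu$ of $\lambda$. We fix one such $\nu$ and call it the \emph{owner} of the pair. We will use three properties.
\begin{enumerate}
\item[(P1)] $v(\lambda)\ge f(\nu)$ for every leaf $\lambda$ in the subtree of $\nu$.
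\item[(P2)] $v(\lambda)\ge Mf(\nu)$ for every leaf $\lambda$ in the subtree of a later sibling of $\nu$.
\item[(P3)] The sum of $v_i(\lambda)z_i(\lambda)$ over the rising pairs is at least $(1-M/\kappa_0)V$.
\end{enumerate}
The first two follow from the definitions. For the third, the other pairs contribute at most $\sum_\lambda h(\hat u(\lambda))<\sum_\lambda h(\psi(\lambda))/\kappa_0\le MV/\kappa_0$.

\subsection{The Random Instance}

\paragraph{Machines.}
There is one copy of $P$ for each $b\in\{0,\dots,N\}^L$, with ports $(b,i)$. We call $b_l$ the \emph{role} of machine $b$ at depth $l$. The machine has the multiplier $\mu_b=\mu^{|\{l\,:\,b_l=0\}|}$.

\paragraph{Slots and Labels.}
Divide the time interval $[0,(3B)^L)$ into \emph{slots} of depth $l=0,\dots,L$ and length $\tau_l=(3B)^{L-l}$. A slot of depth $l-1$ has $3B$ subslots of depth $l$. Its first $2(B-1)$ subslots are grouped into consecutive pairs, called \emph{rounds} $c=1,\dots,B-1$. Every round has its own independent uniform \emph{coin} $X\in\{1,\dots,N\}$. For each role, the two subslots of round $c$ get the following labels.
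\begin{center}
\begin{tabular}{l|cc}
 & first subslot & second subslot\\ \hline
role $0$ & $c$ & $c+1$\\
role $X$ & $c+1$ & $c+1$\\
all other roles & $c+1$ & $c$
\end{tabular}
\end{center}
For a given role, the rounds of a slot use each label at most three times. We label the remaining $B+2$ subslots in non-decreasing order so that each label in $[B]$ is used exactly three times.

At time $t$, machine $b$ is \emph{at} the leaf $\lambda(b,t)$ whose $l$-th entry is the label, for role $b_l$, of the depth-$l$ slot containing $t$. Throughout a slot of depth $l$ the machine stays in the subtree of one node of depth $l$. It spends exactly $3^{L-l}$ time units at each leaf of that subtree.

\paragraph{Payments.}
For the analysis only, a unit of work on port $(b,i)$ at time $t<(3B)^L$ pays $\mu_b\,v_i(\lambda(b,t))$. Later work pays nothing. The \emph{reference schedule} runs machine $b$ at the port speeds $z(\lambda(b,t))$. Its total payment is
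\[ T=3^L(\mu+N)^LV. \]
By the choice of $z$, every schedule of speed $s$ pays at most $sT$. We now define jobs that use exactly the capacity of the reference schedule. All rates $\ell_{ij}$ will be $0$ or $1$.

\paragraph{Choice Jobs.}
Consider a round $c$ whose subslots have depth $l$. Consider also a \emph{line} of machines $b^0,\dots,b^N$ that differ only in entry $l$, where $b^a$ has role $a$. During the round these machines are below the same node of depth $l-1$. Let $\nu$ be child $c$ of that node. For a port $i$, put
\[ p=3^{L-l}\sum_{\lambda\,:\ \nu\text{ owns }(\lambda,i)}z_i(\lambda)\qquad\text{and}\qquad g=\mu_{b^1}f_i(\nu)\,p. \]
If $p>0$, we release a \emph{group} of $N$ jobs at the start of the round. Job $a\in\{1,\dots,N\}$ has size $p$ and weight $g/\tau_l$, and it can use the two ports $(b^0,i)$ and $(b^a,i)$. We do this for every round, line and port. Note that $p>0$ implies $m(\nu)\ne0$, and hence $c\le B-D$.

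The reference schedule serves job $X$ on $b^0$ in the first subslot, and every other job $a$ on $b^a$ in the second. It uses port $i$ exactly when the machine is at a leaf $\lambda$ such that $\nu$ owns $(\lambda,i)$. This gives each job $p$ units of work, and the group pays $(\mu+N-1)g$. No port is claimed twice at the same time, because each rising pair has only one owner.

Over the enclosing slot of depth $l-1$, every machine of the line visits $\nu$ three times. The reference schedule therefore pays $3(\mu+N)g$, on this line and in this slot, for the pairs $(\lambda,i)$ owned by $\nu$. Summing over all groups counts every payment for a rising pair exactly once. By (P3), the sum $\Gamma$ of $g$ over all groups satisfies
\begin{equation}\label{eq:groups}
(1-M/\kappa_0)\,T\le3(\mu+N)\,\Gamma\le T.
\end{equation}

\paragraph{Filler Jobs.}
Let $[t,t+1)$ be a slot of depth $L$ in which port $(b,i)$ is not claimed by a choice job and has reference speed $z_i>0$. We release a \emph{stream} of $k$ jobs at the times $t,t+\frac1k,\dots,t+\frac{k-1}k$. Each has size $z_i/k$ and weight $\omega$, and it can use only this port. The reference schedule serves each of them on arrival, so a stream costs it $\omega$. We choose $\omega>0$, independently of $k$ and of the coins, so that all streams together cost at most $T/3$.

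\subsection{Analysis of the Instance}

Since $\C$ is closed, every outcome is an instance of $\C$. In the reference schedule a choice job has flow-time at most $2\tau_l$. By~\eqref{eq:groups}, the choice jobs therefore cost at most $2N\Gamma\le2T/3$. Hence $\opt\le T$ for every outcome, and $\E[\alg]\le CT$. We realize the rates of the algorithm by any measurable allocation of the ports, and we compare its payments with those of the reference schedule.

\begin{lemma}\label{lem:filler}
In expectation, the filler jobs pay at least as much under the algorithm as under the reference schedule, up to an error that tends to $0$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Put $\sigma=k^{-1/2}$. For a stream in $[t,t+1)$, let $\phi$ be the fraction of its jobs that are unfinished at time $t+1+\sigma$. These jobs cost at least $\phi k\omega\sigma$. So the sum of $\phi$ over all streams has expectation at most $CT/(\omega\sqrt k)$.

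The port runs at speed at most $s\rho_i$. The algorithm therefore does at least $(1-\phi)z_i-s\rho_i\sigma$ units of the stream's work during $[t,t+1)$, where it pays the same price as the reference schedule. The prices and the number of streams are bounded independently of $k$.
\end{proof}

\begin{lemma}\label{lem:choice}
In expectation, the choice jobs pay at least $N\mu\,\E[\Gamma]-MCT/(2D)$ under the algorithm.
\end{lemma}
\begin{proof}
Consider job $a$ of a group. Let $x$ be the fraction of it that is processed in the first subslot of its round. Let $\phi$ indicate that it is unfinished when round $B-1$ of the enclosing slot ends. Let $Y=M$ if $X=a$, and let $Y=1$ otherwise.

In the first subslot, $b^0$ has label $c$ and $b^a$ has label $c+1$. We have $\mu_{b^0}=\mu\,\mu_{b^1}$, $\mu_{b^a}=\mu_{b^1}$ and $M\ge\mu$. So by (P1) and (P2), a unit of work there pays at least $\mu g/p$ on either port. From then until the end of round $B-1$, both machines have labels above $c$. The only exception is $b^a$ in the second subslot when $X\ne a$, where the label is $c$. A unit of work in this period thus pays at least $Yg/p$. The job therefore pays at least
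\[ g\,\big(\mu x+Y(1-x)-M\phi\big). \]

Condition on the random bits of the algorithm, and on the coins of all rounds whose second subslot begins before that of this round. These determine all jobs released before this second subslot. They therefore determine the group, $g$ and $x$. The coin $X$ is still uniform, so $Y$ has conditional expectation $1+(M-1)/N=\mu$. The conditional expectation of $g(\mu x+Y(1-x))$ is thus $\mu g$, whatever the value of $x$.

Finally, if $\phi=1$, the job has flow-time at least $2(B-c)\tau_l\ge2D\tau_l$, and it costs at least $2Dg$. So the sum of $g\phi$ over all choice jobs has expectation at most $CT/(2D)$. Summing over the $N$ jobs of every group proves the lemma.
\end{proof}

In the reference schedule the filler jobs pay $T-(\mu+N-1)\Gamma$. The algorithm pays at most $sT$ in total. Combining the two lemmas with~\eqref{eq:groups} and letting $k\to\infty$, we obtain
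\[ s\ge1+\Big(1-\frac M{\kappa_0}\Big)\frac{(N-1)(\mu-1)}{3(\mu+N)}-\frac{MC}{2D}. \]
The last term vanishes as $D\to\infty$. We have $1-M/\kappa_0=(\kappa_0-1)/(2\kappa_0)$. Also $N$ and $M-1$ are both at most $N^2/2$, and $2\le N\le2\sqrt{\kappa_0}$. Hence
\[ \frac{(N-1)(\mu-1)}{\mu+N}=\frac{(N-1)(M-1)}{N^2+N+M-1}\ge\frac{M-1}{4N}\ge\frac{\kappa_0-1}{16\sqrt{\kappa_0}}. \]
This proves~\eqref{eq:goal}. Letting $\kappa_0\uparrow\kappa$ completes the proof of Theorem~\ref{thm:threshold}, whose lower bound is trivial for $\kappa=1$. The reference schedule keeps each job on a single port, so the bound also holds if jobs may not be split between ports.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:threshold}, (a) implies $\kappa<\infty$, which gives (b) by~\eqref{eq:compose}. Lemma~\ref{lem:doubling} shows that (b) implies (c). A clairvoyant algorithm can rescale each coordinate so that its job has size at least $1$, so (c) implies (a). Finally, Theorem~\ref{thm:threshold} shows that $s^*=1$ if and only if $\kappa=1$, and in that case {\sc Probe} is scalable by Lemma~\ref{lem:probe}.
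\end{proof}

\section{Chips, Islands and Gangs}\label{sec:apps}

In this section we prove Theorem~\ref{thm:apps}. By Lemma~\ref{lem:dual}, an upper bound on $K(\eta)$ follows from comparing $\int h(\bar u)\,dt$ with $\int h(u)\,dt$ for an arbitrary price system.

\begin{lemma}\label{lem:queue}
For every price system on a support-submodular region, there are numbers $c_I\ge0$ such that at all times
\[ \sum_Ic_I\one_{I^\eta}\le h(u)\qquad\text{and}\qquad h(\bar u)\le h(u)+\sum_Ic_I\one_{I\setminus I^\eta}. \]
\end{lemma}
\begin{proof}
Order the intervals by their left endpoints, breaking ties in a fixed way. For $t\in I$, let $m_I(t)$ be the increase in $h$ when the price of $I$ is added to the prices of the earlier intervals that contain $t$. As $t$ moves through $I$, this set of earlier intervals only shrinks. By submodularity, $m_I$ is therefore non-decreasing.

Telescoping gives $h(\bar u(t))=\sum_{I\ni t}m_I(t)$. Telescoping over the trimmed intervals and using submodularity again gives $h(u(t))\ge\sum_{I:\,t\in I^\eta}m_I(t)$. Both claims follow by taking $c_I$ to be the value of $m_I$ at the left endpoint of $I^\eta$.
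\end{proof}

\paragraph{Support-Submodular Regions.}
Since $|I\setminus I^\eta|=\frac\eta{1-\eta}|I^\eta|$, integrating Lemma~\ref{lem:queue} proves part (a).

\paragraph{Machines with $k$ Ports.}
Consider a system in $\U(\F)$, and let $\rho_i$ be the largest speed of port $i$. Job prices $y$ induce port prices $\max_jy_j\ell_{ij}$, and $h(y)$ is the sum of the support functions of the machines at these port prices. Let $h_0(y)=\sum_i\rho_i\max_jy_j\ell_{ij}$. This is the support function of the system in which all ports are independent, and that system is support submodular.

We have $h_0\le kh$, because each machine can run its most valuable port at full speed. We also have $h(\bar u)-h(u)\le h_0(\bar u)-h_0(u)$, because raising the price of port $i$ by $x$ raises the value of its machine by at most $\rho_ix$. Applying part (a) to $h_0$ now proves part (b).

\paragraph{Islands under a Power Cap.}
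Put $\beta=\alpha/(\alpha-1)$, and let $h_g$ be the support function of $Q_g$. By H\"older's inequality, $h=\|(h_g)_g\|_\beta$. Apply Lemma~\ref{lem:queue} to each $Q_g$ to get numbers $c_{g,I}$, and define
\[ U_g=\sum_Ic_{g,I}\one_{I^\eta},\qquad X_g=\sum_Ic_{g,I}\one_{I\setminus I^\eta},\qquad W(t)=\|U(t)\|_\beta. \]
Then $W\le h(u)$ and $h(\bar u)\le h(u)+\|X\|_\beta$. So part (c) follows from the next lemma. Its proof uses duality with the maximal function, in the manner of Fefferman and Stein~\cite{FS71}.

\begin{lemma}
For $\eta\le1/2$ and $\gamma=\frac{\alpha-1}{\alpha+1}$, we have $\int\|X\|_\beta\,dt\le O_\alpha(\eta^\gamma)\int W\,dt$.
\end{lemma}
\begin{proof}
Discard the intervals whose coefficients are all zero. Let the \emph{level} of $I$ be the largest integer $k$ such that $W>2^k$ on more than half of $I^\eta$. For $I$ of level $k$, the set $E_I=I^\eta\cap\{W\le2^{k+1}\}$ and the set $I\cap\{W>2^k\}$ both have measure at least $|I|/4$.

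Let $\Omega_k$ be the union of the intervals of level $k$, and let $X^k$ be their contribution to $X$. A finite family of intervals has a subfamily with the same union that covers no point more than twice. Therefore $|\Omega_k|\le8\,|\{W>2^k\}|$.

Put $r=(1+\alpha)/2$, so that $\gamma=1-1/r$. Let $\mathcal M$ be the uncentered Hardy--Littlewood maximal operator. For any function $\varphi\ge0$, H\"older's inequality gives
\[ \int_{I\setminus I^\eta}\varphi\le\eta^\gamma|I|\Big(\frac1{|I|}\int_I\varphi^r\Big)^{1/r}\le4\eta^\gamma\int_{E_I}(\mathcal M\varphi^r)^{1/r}. \]
The operator $\mathcal M$ is bounded on $L^{\alpha/r}(\mathbb R)$ because $\alpha/r>1$. So $\|(\mathcal M\varphi^r)^{1/r}\|_{L^\alpha}=O_\alpha(\|\varphi\|_{L^\alpha})$. Multiply the last display by $c_{g,I}$, sum over the intervals of level $k$, and use the duality of $L^\alpha$ and $L^\beta$. For a constant $C_\alpha$, this gives
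\[ \|X_g^k\|_{L^\beta}\le C_\alpha\eta^\gamma\,\big\|U_g\one_{\Omega_k\cap\{W\le2^{k+1}\}}\big\|_{L^\beta}. \]
Summing the $\beta$-th powers over $g$ yields $\int\|X^k\|_\beta^\beta\,dt\le(C_\alpha\eta^\gamma2^{k+1})^\beta|\Omega_k|$. Since $X^k$ vanishes outside $\Omega_k$, H\"older's inequality gives $\int\|X^k\|_\beta\,dt\le C_\alpha\eta^\gamma2^{k+1}|\Omega_k|$. Finally, sum over $k$ and use $\sum_k2^k|\{W>2^k\}|\le2\int W\,dt$.
\end{proof}

\paragraph{Gangs.}
A gang region contains the simplex on its ports and is contained in $b$ times that simplex. Systems of simplices are support submodular, so part (a) gives $K(\eta)\le b/(1-\eta)$.

For the lower bound, take one machine with gangs $g=0,\dots,G-1$. Place one unit of work on port $(g,i)$ with the window $[g,g+\eta^{-i})$. Serving gang $g$ during $[g,g+1)$ shows that this demand is feasible at speed $1$. The trimmed windows $[g+\eta^{1-i},g+\eta^{-i})$ of a gang are disjoint. A schedule of speed $s$ therefore does useful work at total rate at most $s$. It must do $bG$ units of work by time $G+\eta^{-b}$. Letting $G\to\infty$ gives $K(\eta)\ge b$. Hence $\kappa=b$, which proves part (d).

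\end{document}
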